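\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\BCay}{BCay}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Alt}{\mathrm A}
\newcommand{\Sy}{\mathrm S}
\newcommand{\Mat}{\mathrm M}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\POm}{\mathrm P\Omega}
\newcommand{\F}{\mathbb F}
\newcommand{\normal}{\trianglelefteq}
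\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Bi-Cayley graphs with locally primitive normalizer]{Bi-Cayley graphs over nonabelian simple groups with locally primitive normalizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a connected bi-Cayley graph, of any valency, over a nonabelian
simple group $R$ whose normalizer in $\Aut(\Gamma)$ is locally primitive. We
prove that $R$ is characteristic in $\Aut(\Gamma)$ unless $\Gamma$ is complete
bipartite, $\Gamma$ is defined by a twisted conjugacy class, or
$R\cong\Alt_{n-1}$ has normal closure $\Alt_n$. The last case contains exactly
one vertex-transitive graph, of valency $8$ over $\Alt_7$, and infinitely many
semisymmetric graphs. This extends a theorem of Lu and Wang on prime valency.
We deduce that a connected Cayley graph $\Cay(R,S)$ with $\Aut(R,S)$ primitive
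on $S$ is normal if and only if $S$ is not a conjugacy class. We also show
that edge-transitivity of the normalizer forces normality in no composite
valency.
\end{abstract}

\maketitle
\parskip 4pt

\section{Introduction}\label{sec:intro}

All groups and graphs in this paper are finite, and graphs are simple and
undirected. Suppose that $R\le\Aut(\Gamma)$ is semiregular on the vertices of
a graph $\Gamma$ and has two orbits. Then $\Gamma$ is called a
\emph{bi-Cayley graph} over $R$. It is \emph{normal} if
$R\normal\Aut(\Gamma)$, and \emph{normal edge-transitive} if the normalizer of
$R$ is transitive on edges. For $S\subseteq R$, we write $\BCay(R,S)$ for the
graph on $R\times\{+,-\}$ whose edges are the pairs $\{(x,+),(sx,-)\}$ with
$x\in R$ and $s\in S$; the group $R$ acts on it by right multiplication. A
group of automorphisms of a graph is \emph{locally primitive} if the stabilizer
of each vertex is primitive on the neighbours of that vertex.

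Praeger \cite{Pr99} asked how much of the automorphism group of a normal
edge-transitive Cayley graph can be read from the normalizer of the defining
group. She showed that the normalizer is the whole group for connected cubic
graphs over nonabelian simple groups. Zhang, Feng, Yin and Zhou \cite{ZFYZ}
reached the same conclusion for all prime valencies, and found non-normal
examples of valency $8$. The closest predecessor of the present paper is the
following theorem of Lu and Wang \cite[Theorem~1.1]{LW}: a connected normal
edge-transitive bi-Cayley graph of prime valency over a nonabelian simple group
$R$ is bipartite, and $R$ is characteristic in its automorphism group. For
related work with no hypothesis on the normalizer, see \cite{FMW,FPW,PXY} for
simple groups and \cite{DLY} for their direct powers.

The hypotheses of Lu and Wang make the normalizer locally primitive. We retain
only this property and allow the valency to be arbitrary. Exceptions then
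appear, and one of them is sporadic. The group $\PSL_2(7)$, acting on the
projective line, normalizes exactly two regular elementary abelian subgroups
$E_1,E_2$ of $\Sy_8$. Let $\Sigma$ be the bipartite graph whose vertices are
the right cosets of $E_1$ and of $E_2$ in $\Alt_8$, two distinct cosets being
adjacent when they meet. It has valency $8$ and $5040$ vertices. We can now
state the main theorem.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a connected bi-Cayley graph over a nonabelian simple group $R$,
and put $A=\Aut(\Gamma)$. Suppose that $N_A(R)$ is locally primitive. Then
$\Gamma$ is bipartite and regular, of valency $d$ say, and one of the following
holds.
\begin{enumerate}[\rm (1)]
\item $R$ is a characteristic subgroup of $A$.
\item $\Gamma\cong K_{d,d}$ and $d=|R|$.
\item $\Gamma\cong\BCay(R,S_\alpha)$, where $1\ne\alpha\in\Aut(R)$ and
$S_\alpha=\{(g^\alpha)^{-1}g\mid g\in R\}$. Here
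$\langle R^A\rangle\cong R\times R$, $|A:N_A(R)|=2$, and $d=|R:C_R(\alpha)|$ is
not a prime power.
\item $R\cong\Alt_{n-1}$ and $\langle R^A\rangle\cong\Alt_n$. Here $d$ divides
$n$, and $d=|L|^k$ for a simple group $L$, possibly abelian, and some $k\ge2$.
If $\Gamma$ is vertex-transitive, then $n=8$ and $\Gamma\cong\Sigma$.
\end{enumerate}
\end{theorem}

A prime valency is incompatible with (2)--(4), so the theorem of Lu and Wang is
a special case. As in \cite{LW}, the proof studies minimal normal subgroups and
uses the exact factorizations classified in \cite{BL,LWX}; it therefore depends
on the classification of finite simple groups. In prime valency $p$ a vertex
stabilizer has order not divisible by $p^2$, and this fact drives the argument
in \cite{LW}. It has no direct analogue in general. We replace it by an
analysis of the kernels of the local actions, which is also the source of the
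graphs in (4).

All four cases occur. In fact, for every positive even integer $e\ne6$ we
construct a graph of valency $2^e$ in case (4) which is \emph{semisymmetric},
that is, regular and edge-transitive but not vertex-transitive
(Theorem~\ref{thm:family}). We do not list all semisymmetric graphs in (4).
Lemma~\ref{lem:local} restricts the local action of their normalizers to three
types, and we do not know whether the two non-affine types arise for them.
Local primitivity cannot be weakened to edge-transitivity: the valencies in
which the conclusion of Lu and Wang holds are exactly the primes
(Theorem~\ref{thm:composite}). For Cayley graphs there is only one kind of
exception (Corollary~\ref{cor:cayley}).

Sections~\ref{sec:local} and~\ref{sec:group} prepare the tools on graphs and on
groups, respectively, and Theorem~\ref{thm:main} is proved in
Section~\ref{sec:proof}. Its consequences are drawn in
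Section~\ref{sec:consequences}, and the examples are built in
Section~\ref{sec:examples}.

\section{Locally primitive graphs}\label{sec:local}

Let $X\le\Aut(\Gamma)$ and let $v$ be a vertex. We write $X_v^{\Gamma(v)}$ for
the group induced by $X_v$ on the neighbourhood $\Gamma(v)$, and $X_v^{[i]}$ for
the subgroup fixing every vertex at distance at most $i$ from $v$. In the next
three lemmas, $\Gamma$ is a connected bipartite graph of valency $d$,
$\{u,w\}$ is an edge, and $X$ is a locally primitive group preserving both
parts. The first lemma is standard; compare \cite[Section~5]{GLP} and
\cite[Section~2]{LW}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[\rm (1)]
\item No nontrivial subgroup of $X_{uw}$ is normal in both $X_u$ and $X_w$.
\item Let $K\normal X$ be not semiregular. Then $K$ is transitive on at least
one part. If it is transitive on both, then it is edge-transitive.
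\item If $\Gamma$ is not complete bipartite, then $X$ is faithful on each part.
\item Every prime divisor of $|X_u|$ divides $|X_u^{\Gamma(u)}|$ or
$|X_w^{\Gamma(w)}|$, and so is at most $d$. If $d$ is prime, then $d^2$ does not
divide $|X_u|$.
\end{enumerate}
\end{lemma}
\begin{proof}
By connectedness $\langle X_u,X_w\rangle$ is edge-transitive, which gives (1).
In (2), connectedness provides a vertex $v$ with $K_v^{\Gamma(v)}\ne1$. This
group is transitive, and the same holds at all vertices in the part of $v$.
Hence $K$ is transitive on the other part, and (2) follows. For (3), suppose
that the kernel $K$ of $X$ on one part is nontrivial. The vertex $v$ must lie
in that part, so $K$ fixes $v$ and is transitive on the other part. Thus
$\Gamma$ is complete bipartite. Finally, an element of prime order in $X_u$
fixes some vertex and moves one of its neighbours. If the element lies in
$X_{uw}$, this vertex can be chosen to have a fixed neighbour as well, so the
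order of the element is less than $d$. This proves (4).
\end{proof}

\begin{lemma}\label{lem:Ol}
If $d$ is a power of a prime $\ell$, then $O_\ell(X_{uw})=O_\ell(X_u^{[1]})=1$.
\end{lemma}
\begin{proof}
Let $F$ be a primitive group of degree $d$ with point stabilizer $F_0$, and let
$Q$ be a Sylow $\ell$-subgroup of $F$ containing $O_\ell(F_0)$. Since $F=F_0Q$,
all conjugates of $O_\ell(F_0)$ lie in $Q$. So $O_\ell(F_0)\le O_\ell(F)$. The
latter group is trivial or regular, whence $O_\ell(F_0)=1$. It follows that
$O_\ell(X_{uw})$ acts trivially on $\Gamma(u)$ and on $\Gamma(w)$. Therefore
$O_\ell(X_u^{[1]})=O_\ell(X_{uw})=O_\ell(X_w^{[1]})$, and
Lemma~\ref{lem:basic}(1) applies.
\end{proof}

\begin{lemma}\label{lem:perfect}
Let $\chi\colon X\to P$ be a homomorphism with $\chi(X_u)=\chi(X_w)=P$. Then
$\chi(X_u^{[1]})\cap\chi(X_w^{[1]})$ is solvable.
\end{lemma}
\begin{proof}
Let $S$ be a perfect subgroup of the intersection. If two normal subgroups of a
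subgroup of $X$ have images containing $S$, then so does their commutator, and
hence so does their intersection. We show by induction that
$S\le\chi(X_v^{[i]})$ for all $v$ and all $i\ge1$. This holds for $i=1$, since
$\chi(X_u^{[1]})$ and $\chi(X_w^{[1]})$ are normal in $P$. Assume it for $i$,
and let $x\in\Gamma(v)$. Both $X_v^{[i]}$ and $X_x^{[i]}$ are normal in
$X_{vx}$, so $S\le\chi(X_v^{[i]}\cap X_x^{[i]})$. The groups
$X_v^{[i]}\cap X_x^{[i]}$, for $x\in\Gamma(v)$, are normal in $X_v^{[i]}$ and
intersect in $X_v^{[i+1]}$. This completes the induction. As $X_v^{[i]}=1$ for
large $i$, we get $S=1$.
\end{proof}

We shall also use the Thompson--Wielandt theorem \cite{Ga,vB}: if a group $X$
is arc-transitive and locally primitive on a connected graph and $\{u,w\}$ is
an edge, then $X_u^{[1]}\cap X_w^{[1]}$ is an $r$-group for some prime $r$. The
next lemma is essentially contained in \cite[Lemmas~2.3 and~5.2]{LW}.

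\begin{lemma}\label{lem:normalizer}
Let $\Gamma$ be a connected normal edge-transitive bi-Cayley graph over $R$.
Then $\Gamma$ is regular and bipartite, and its parts are the $R$-orbits. Let
$N$ be the group of automorphisms that normalize $R$ and preserve both parts.
For every vertex $v$ we have $N=R{:}N_v$, and the action of $N_v$ on
$\Gamma(v)$ is faithful and equivalent to the action of $N/R$ on the set of
$R$-orbits of edges.
\end{lemma}
\begin{proof}
Some edge joins the two $R$-orbits. The normalizer permutes these orbits and is
edge-transitive, so every edge joins them. Each $R$-orbit of edges is thus a
perfect matching, and the edges at $v$ represent these matchings. An element of
$N_v$ that preserves all the matchings is trivial, by connectedness.
\end{proof}

\section{Some lemmas on groups}\label{sec:group}

We use the O'Nan--Scott theorem \cite[Chapter~4]{DM} and the Schreier
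conjecture freely, and we recall that the centralizer of a transitive
permutation group is semiregular. A subgroup of a direct product $M_1\times M_2$
is \emph{diagonal} if it is the graph of an isomorphism $M_1\to M_2$.

\begin{lemma}\label{lem:two}
\begin{enumerate}[\rm (1)]
\item If a primitive group has a nonabelian minimal normal subgroup with $k$
simple factors, then its degree does not divide $k!$.
\item If $M_1$ is nonsolvable, then any two diagonal subgroups of
$M_1\times M_2$ intersect nontrivially.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) the degree is $m^k$ with $m>1$, or it is $|T|^j$ with $2j\ge k$, where
$T$ is a simple factor. It is therefore divisible by $r^k$ for some prime $r$,
and $k!$ is not. Part (2) restates the theorem that a group with a
fixed-point-free automorphism is solvable \cite{Ro}.
\end{proof}

\begin{lemma}\label{lem:inclusion}
Let $P\le F$ be primitive groups, let $S$ be a nonabelian minimal normal
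subgroup of $P$, and let $1\ne D\normal F$ with $D\cap S=1$. Then $D$ is
regular, and one of the following holds.
\begin{enumerate}[\rm (a)]
\item $S$ is regular and $D=C_F(S)\cong S$.
\item $S=\soc(P)=L_1\times\dots\times L_k$ with $L_i\cong\PSL_2(7)$, in product
action on $\Delta^k$ with $|\Delta|=8$. Moreover $D=V_1\times\dots\times V_k$
with $V_i\cong C_2^3$, where $L_i$ induces $\mathrm{SL}_3(2)$ on $V_i$ and
centralizes $V_j$ for $j\ne i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M\le D$ be a minimal normal subgroup of $F$. Suppose first that $M$ is
nonabelian. The kernel of $S$ on the set of simple factors of $M$ is $1$ or
$S$. Since $S$ is transitive, Lemma~\ref{lem:two}(1) shows that it is $S$.
Hence $S\le M\times C$, where $C=C_F(M)$. As $S\not\le M$, we have $C\ne1$, so
$M$ and $C$ are regular and isomorphic. If $S\cap C=1$, then the transitive
group $S$ is regular and diagonal in $M\times C$. A point stabilizer of
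$M\times C$ is also diagonal, contrary to Lemma~\ref{lem:two}(2). Thus
$S=C\normal F$. Now $[D,S]\le D\cap S=1$, so $D=M$, and (a) holds.

Suppose that $M$ is abelian, and regard it as a vector space, on which $P$ acts
faithfully and irreducibly. By Praeger's solution of the inclusion problem
\cite{Pr90}, a primitive subgroup of an affine group that has nonabelian socle
has degree $8^k$ and socle $\PSL_2(7)^k$ in product action. So $S$ is as in
(b). An element $g\in L_i$ of order $7$ fixes $8^{k-1}$ points, and hence
$|[M,g]|=8$. By Clifford's theorem $M$ is a semisimple $L_i$-module, so
$V_i=[M,L_i]$ is a natural module for $L_i\cong\mathrm{SL}_3(2)$. It is
absolutely irreducible, and is therefore centralized by $L_j$ for $j\ne i$.
Thus $M=V_1\times\dots\times V_k$.

It remains to show that $D_0=D/M$ is trivial. We work in
$F/M\le\mathrm{GL}(M)$, where $D_0\cap S=1$ and $O_2(D_0)=1$. Suppose that a
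transvection $t\colon v\mapsto v+\phi(v)a$ in $L_i$ does not centralize $D_0$.
Then $t\notin O_2(D_0\langle t\rangle)$. By the Baer--Suzuki theorem there is a
$D_0$-conjugate $t'\colon v\mapsto v+\phi'(v)a'$ of $t$ such that
$\langle t,t'\rangle$ is not a $2$-group. This forces $\phi(a')=\phi'(a)=1$.
The group $L_i$ has three transvections with centre $a$, and their linear forms
sum to zero. So one of them, $t''\ne t$, has a form taking the value $1$ at
$a'$. Then $t''t'$ has order $3$, but it is congruent modulo $D_0$ to the
involution $t''t\notin D_0$. This is impossible. Hence $D_0$ centralizes $S$,
and so $D_0=1$.
\end{proof}

\begin{lemma}\label{lem:primepower}
Let $F$ be a primitive group of degree $\ell^e$, where $\ell$ is prime, with
point stabilizer $F_0$. Then no normal subgroup of $F_0$ has an elementary
abelian quotient of order $\ell^e$.
\end{lemma}
\begin{proof}
Aschbacher and Guralnick \cite{AG} proved that $|K:K'|<\ell^e$ whenever
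$K\le\mathrm{GL}_e(\ell)$ and $O_\ell(K)=1$. This settles the affine case.
Otherwise $L^k\normal F\le H\wr\Sy_k$ in product action, where $k\ge1$, the
group $H$ is almost simple with socle $L$ and degree $m=\ell^b$, and $e=bk$. Let
$L_0\le H_0$ be point stabilizers, and let $c(K)$ denote the number of
composition factors of order $\ell$ of a group $K$.

We claim that $c(H_0)\le b-1$. If $b=1$, then $\ell\nmid|H_0|$. Let $b\ge2$. By
\cite[Theorem~1]{Gu}, either $L=\Alt_m$, or $L=\PSU_4(2)$ with
$L_0=2^4{:}\Alt_5$, or $L=\PSL_a(q)$ with $m=(q^a-1)/(q-1)$. In the first two
cases $c(H_0)\le1$. In the third case write $q=p^f$ with $p$ prime. If $a=2$,
then $q=8$ or $q$ is a Mersenne prime, and $\ell^2\nmid|H_0|$. If $a\ge3$, then
by Zsigmondy's theorem $\ell$ is a primitive prime divisor of $p^{af}-1$, and
$\ell\nmid|H_0|$. This proves the claim.

Now $L_0^k\normal F_0\cap H_0^k$, the group $H_0/L_0$ is solvable, and
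$\ell^k\nmid k!$. Hence $c(F_0)\le k\,c(H_0)+k-1<e$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:diagonal}
Let $Y$ be a perfect group with centre $Z$ and $Y/Z=R_1\times\dots\times R_k$,
where $k\ge2$ and the $R_i$ are nonabelian simple. Let $R\le Y$ project
isomorphically onto every $R_i$, and let $B\le Y$ satisfy $Y=RB$ and
$B\cap R=B\cap Z=1$. Then no $B$-preserving group of automorphisms of $Y$ is
transitive on $\{R_1,\dots,R_k\}$.
\end{lemma}
\begin{proof}
Suppose otherwise. Then the projections $K_i\le R_i$ of $B$ are isomorphic, $B$
embeds in $K_1\times\dots\times K_k$, and
\begin{equation}\label{eq:order}
|B|=|R|^{k-1}|Z|.
\end{equation}
Assume that $K_i=R_i$. By Scott's lemma, the image of $B$ is a direct product of
$j$ full diagonal subgroups of subproducts, and $j$ divides $k$ by transitivity.
If $j=k$, then $Y=B\times Z$, so $Z=1$, contrary to \eqref{eq:order}. Hence
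$j=k-1$ and $Z=1$. Then $k=2$, contrary to Lemma~\ref{lem:two}(2).

Thus $K_i<R_i$. Identifying each $R_i$ with $R$ and projecting $Y=RB$ to the
first two coordinates, we get $R=K_1K_2$. By \cite[Lemma~5.2]{BPS}, a simple
group that is the product of two proper subgroups of the same order is one of
\[
\Alt_6,\quad \Mat_{12},\quad \POm_8^+(q),\quad \Sp_4(q)\ \ (q\ge4\text{ even}),
\]
and the subgroups are isomorphic to $\Alt_5$, $\Mat_{11}$, $\Omega_7(q)$ and
$\Sp_2(q^2).2$, respectively. Put $K=\soc(K_1)$. Then $|B|=2^a|K|^j$ for some
$a$ and $j$. The Schur multiplier of $R$ is a $\{2,3\}$-group, and hence so is
$Z$. There is a prime $s\ge5$ that divides $|K|$ but not $|R:K|$: take $s=5$ in
the first two cases, a divisor of $q^2+q+1$ in the third, and a divisor of
$q^2+1$ in the fourth. Comparing powers of $s$ in \eqref{eq:order} gives
$j=k-1$. Then $|R:K|$ is a power of $2$, which is false in all four cases.
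\end{proof}

The last lemma is read off from \cite[Theorem~3]{BL} when $B$ is solvable, and
from \cite[Theorem~1.2]{LWX} otherwise, by selecting the entries in which the
group and one factor are nonabelian simple.

\begin{lemma}\label{lem:exact}
Let $R<T$ be nonabelian simple groups, and let $T=RB$ with $B\le T$ and
$R\cap B=1$. Then $(T,R,B)$ appears in Table~\ref{tab}.
\end{lemma}

\begin{table}[ht]
\caption{Exact factorizations with a simple factor}\label{tab}
\small
\begin{tabular}{rllll}
\toprule
 & $T$ & $R$ & $B$ & $N_T(R)/R$\\
\midrule
1 & $\Alt_n$ & $\Alt_{n-1}$ & regular & $1$\\
2 & $\Alt_n$ & regular & $\Alt_{n-1}$ & $\le\Aut(R)$, index $\le2$\\
3 & $\Alt_n$ & $\Alt_{n-2}$ & sharply $2$-transitive & $C_2$\\
4 & $\Alt_{q+1}$, $q\ge7$ & $\Alt_{q-2}$ & $\PSL_2(q).(2,q-1)$ & $\Sy_3$\\
5 & $\Alt_{q+1}$, $q\ge7$ & $\PSL_2(q)$ & $\Alt_{q-2}$, $\Sy_{q-2}$ & $\le\Out(R)$\\
6 & $\Alt_9$ & $\PSL_2(8)$ & $(\Alt_5\times3).2$ & $C_3$\\
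7 & $\Alt_{11}$, $\Alt_{12}$ & $\Alt_7$ & $\Mat_{11}$, $\Mat_{12}$ & $\Sy_4$, $\Sy_5$\\
8 & $\Sp_{2m}(2^f)$ & $\Omega_{2m}^-(2^f)$ & solvable & $C_2$\\
9 & $\Sp_6(2)$ & $\PSU_3(3)$ & $\Sy_5\times2$ & $C_2$\\
10 & $\Alt_{11}$, $\Alt_{12}$ & $\Mat_{11}$, $\Mat_{12}$ & $\Alt_7$ & $1$\\
11 & $\Omega_8^+(2)$ & $\Sp_6(2)$ & $\Sy_5$ & $1$\\
12 & $\Omega_8^+(2)$ & $\Alt_9$ & $2^4{:}\Alt_5$, solvable of order $960$ & $1$\\
13 & $\Mat_{24}$ & $\PSL_2(23)$ & $2^4{:}\Alt_7$, $\PSL_3(4).2$ & $1$\\
14 & $\PSL_2(q)$, $q=11,29,59$ & $\Alt_5$ & $11$, $29{:}7$, $59{:}29$ & $1$\\
15 & $\Mat_{12}$ & $\PSL_2(11)$ & $(3^2{:}Q_8).2$ & $1$\\
16 & $\Mat_{12}$, $\Mat_{23}$ & $\Mat_{11}$, $\Mat_{22}$ & of order $12$, $23$ & $1$\\
17 & $\Mat_{24}$ & $\Mat_{23}$ & $\Sy_4$, $D_{24}$, $D_8\times3$, $3{:}D_8$, $\Alt_4\times2$ & $1$\\
\bottomrule
\end{tabular}
\end{table}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

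Let $\Gamma$, $R$ and $A$ be as in the theorem. A locally primitive group of a
connected graph is edge-transitive, so Lemma~\ref{lem:normalizer} applies. Let
$G$ be the subgroup of $A$ preserving the two parts, and put $N=N_G(R)$ and
$P=N/R$. Then $P$ is a primitive group of degree $d$, and we identify it with
$N_v^{\Gamma(v)}$ for any vertex $v$. Since $A$ is nonsolvable, $d\ge3$. Every
group between $N$ and $G$ is locally primitive.

We assume from now on that $\Gamma$ is not complete bipartite. Then $G$ is
faithful on each part, and so $C_G(R)$ is semiregular. Fix an edge $\{u,w\}$,
and put $Y=\langle R^G\rangle$.

\begin{lemma}\label{lem:reduction}
Either $Y=R$, or $Y=R\times C_G(R)\cong R\times R$, or $Y$ is simple and $R<Y$.
\end{lemma}
\begin{proof}
Suppose that $Y\ne R$. The group $Y$ is perfect, and its centre $Z$ is
semiregular. Let $M/Z$ be a minimal normal subgroup of $G/Z$ contained in $Y/Z$.
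Since $Y/Z$ has trivial centre, $R$ does not centralize $M/Z$.

\smallskip\noindent\textbf{Claim 1.} \emph{$M/Z$ is nonabelian.}

Otherwise $M=QZ$, where $Q=O_r(M)$ for some prime $r$, and $R$ does not
centralize $Q$. Put $L=QR$ and $X=QN$, so that $L\normal X$. The stabilizers in
$L$ have order $|Q|$, and $L$ is edge-transitive by Lemma~\ref{lem:basic}(2).
For each vertex $v$, the group $L_v^{\Gamma(v)}$ is a normal $r$-subgroup of a
primitive group, so it is regular, abelian and minimal normal. Hence
$L_u^{[1]}=L_{uw}=L_w^{[1]}$, which is trivial by Lemma~\ref{lem:basic}(1). So
$L_u$ is an abelian minimal normal subgroup of $X_u$. The action of $L$ on the
cosets of $R$ is faithful, and $L_u$ is regular in this action. Therefore
$C_L(L_u)=L_u$, and $1\ne C_Q(L_u)\le Q\cap L_u$. By minimality $L_u=Q$. Thus a
nontrivial normal subgroup of $G$ fixes $u$, contrary to the faithfulness of $G$
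on each part.

Write $M/Z=T_1\times\dots\times T_k$ and $E=M'$. Then $E$ is a central product
of $k$ quasisimple groups, which $G$ permutes transitively.

\smallskip\noindent\textbf{Claim 2.} \emph{$R$ normalizes each $T_i$.}

Otherwise $|R|$ divides $k!$. If $E$ is semiregular, then $2^k$ divides $|R|$,
which is impossible. So $E$ is transitive on some part. Consider the primitive
action of $G$ on a system of maximal blocks in that part. The image of $E$ is
transitive and perfect. The image of $Z(E)$ is trivial, since otherwise it would
be regular and self-centralizing. Hence the image of $E$ is a minimal normal
subgroup with $k$ simple factors. The degree divides $|R|$, contrary to
Lemma~\ref{lem:two}(1).

It follows that $Y$ normalizes each $T_i$ and induces inner automorphisms on it.
So $Y=EC_Y(E)$, and $R$ embeds in $T_1$.

\smallskip\noindent\textbf{Claim 3.} \emph{Either $Y=R\times C_G(R)\cong R\times R$,
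or $Y=E$ and $N$ is transitive on $\{T_1,\dots,T_k\}$.}

Suppose that the second alternative fails. If $R\not\le E$, put $Y_1=E$ and
$Y_2=C_Y(E)$. If $R\le E$, then $Y=E$; split the components of $E$ into two
nonempty $N$-invariant sets, and let $Y_1$ and $Y_2$ be their products. In both
cases $Y=Y_1Y_2$, where $Y_1$ and $Y_2$ commute, are normal in $YN$, and have
order at least $|R|$. By Lemma~\ref{lem:basic}(2), $Y_1$ is transitive on some
part. Then $Y_2$ is semiregular on that part, hence regular, and so $Y_1$ is
regular on it too. Consequently $Y_1\cong Y_2\cong R$ and $Y=Y_1\times Y_2$. The
stabilizer in $Y$ of a vertex in that part is diagonal and meets $R$ trivially.
By Lemma~\ref{lem:two}(2), $R$ is not diagonal, so $R$ is $Y_1$ or $Y_2$. The
other factor is $C_G(R)$, as this group is semiregular.

We may therefore assume the second alternative of Claim 3.

\smallskip\noindent\textbf{Claim 4.} \emph{$k=1$.}

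The projections $R_i\le T_i$ of $R$ are permuted transitively by $N_u$, so they
are all isomorphic to $R$. Let $Y^*$ be the derived subgroup of the preimage of
$R_1\times\dots\times R_k$ in $Y$. It is perfect, contains $R$, has centre
$Y^*\cap Z$, and is normalized by $N_u$. If $k\ge2$, then
Lemma~\ref{lem:diagonal} with $B=Y^*_u$ gives a contradiction.

\smallskip\noindent\textbf{Claim 5.} \emph{$Z=1$.}

Suppose not. Put $T=Y/Z$, and identify $R$ with its image, a proper subgroup of
$T$. The abelian normal subgroup $ZR/R\cong Z$ of $P$ is elementary abelian of
order $d$. Also $Y_u$ embeds in $T$, its image supplements $R$, and
$|Y_u|=d\,|T:R|$. As $Y$ is perfect, $Z$ has no complement in $Y$. By
Gasch\"utz's theorem, it has no complement in any subgroup of index prime to
$d$ that contains it. If $d$ is prime, then $R\times Z$ is such a subgroup by
Lemma~\ref{lem:basic}(4); this is the argument of \cite[Lemma~3.3]{LW}. So $Z$
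is noncyclic. The list of Schur multipliers \cite{Atlas} leaves two cases.

In the first case $d=4$, and $T$ is $\PSL_3(4)$, $\PSU_6(2)$, $\mathrm{Sz}(8)$,
${}^2E_6(2)$, $\Omega_8^+(2)$, or $\POm_{2m}^+(q)$ with $m\ge4$ even and $q$
odd. By Lemma~\ref{lem:basic}(4), $Y_u$ is a $\{2,3\}$-group, so $R$ has a
solvable supplement in $T$. By \cite[Theorem~1.1]{LX}, the pair $(T,R)$ is then
one of
\[
(\PSU_6(2),\PSU_5(2)),\quad(\POm_{2m}^+(q),\Omega_{2m-1}(q)),\quad
(\Omega_8^+(2),\Alt_9),\quad(\POm_8^+(3),\Omega_8^+(2)),
\]
where $(m,q)=(4,2)$ is allowed in the second pair. The index $|T:R|$ is
divisible by $7$, a primitive prime divisor of $q^m-1$, $5$ and $13$,
respectively. Each of these primes exceeds $3$, a contradiction.

In the second case $d=9$ and $T=\PSU_4(3)$. If $27\nmid|R|$, then $Y_u\times Z$
has index prime to $3$ in $Y$, which is impossible. Thus $R$ is $\PSU_3(3)$ or
$\PSU_4(2)$ \cite{Atlas}, and $|Y_u|=|Y_w|$ is $4860$ or $1134$. By
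Lemma~\ref{lem:basic}(4), $5$ or $7$ divides $|G_v^{\Gamma(v)}|$ for some
$v\in\{u,w\}$. This primitive group of degree $9$ then has socle $\PSL_2(8)$ or
$\Alt_9$, and $Y_v^{\Gamma(v)}$ contains the socle. So $8$ divides $|Y_v|$, a
contradiction. This proves Claim 5, and with it the lemma.
\end{proof}

In the next four lemmas we assume that $T=Y$ is simple and $R<T$. Then $T$ is
edge-transitive, and $(T,R,T_v)$ appears in Table~\ref{tab} for every vertex
$v$. Moreover $T\normal A$, since any other conjugate of $T$ would lie in the
semiregular group $C_G(T)$.

\begin{lemma}\label{lem:selfnormal}
$N_T(R)=R$.
\end{lemma}
\begin{proof}
Otherwise $N_T(R)/R$ is a transitive normal subgroup of $P$, so its order is
divisible by $d\ge3$. Hence one of rows 2 and 4--7 occurs, with $B=T_u$. Recall
that no prime divisor of $|B|$ exceeds $d$. In rows 4 and 6 we have $d=3$, but
$B$ is nonsolvable. In row 5 we have $d\le|\Out(R)|\le(q-2)/2$, and Bertrand's
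postulate gives a larger prime divisor of $|B|$. In row 7 either $d=4$, or
$P=\Sy_5$ and $d\le10$; but $11$ divides $|B|$.

In row 2 we have $n=|R|$, and $N\cap T_u$ acts on the $n-1$ points of
$R\setminus\{1\}$ as a subgroup of $\Aut(R)$. Since $R$ has two generators,
$|T_u:T_{uw}|=d\le|\Aut(R)|<n^2<\binom{n-1}{3}$. By \cite[Theorem~5.2A]{DM},
$T_{uw}$ fixes a set of one or two of these points. As $T_u=T_{uw}(N\cap T_u)$,
the group $\Aut(R)$ is transitive on the subsets of that size, and hence on
$R\setminus\{1\}$. This is absurd.
\end{proof}

Put $X=TN$, and let $\chi\colon X\to X/T\cong P$ be the natural map. For each
vertex $v$ we have $X_v=T_v{:}N_v$, and $\chi$ maps $N_v$ isomorphically onto
$P$. Write $D_v=T_v^{\Gamma(v)}$ and $P_v=\chi(X_v^{[1]})\normal P$. An element
of $N_v$ has its image in $P_v$ exactly when it lies in $X_v^{[1]}T_v$. Thus, in
the action on $\Gamma(v)$,
\begin{equation}\label{eq:Pv}
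P_v=P\cap D_v.
\end{equation}
Since $C_X(T)$ is semiregular, $X_v$ embeds in $\Aut(T)$. Furthermore,
\begin{equation}\label{eq:faithful}
C_{N_v}(T_v)=1.
\end{equation}
Indeed, $X=NT_v$, so $C_{N_v}(T_v)$ lies in the core of $N$ in $X$. This core
meets $T$ trivially, and is therefore contained in $C_X(T)$.

\begin{lemma}\label{lem:local}
After interchanging $u$ and $w$ if necessary, one of the following holds.
\begin{enumerate}[\rm (a)]
\item $P$ is affine of degree $\ell^e$, with $\ell$ prime and $e\ge2$, and
$\soc(P)\le P_u\cap P_w$. If $T_u^{[1]}$ is solvable, then its Fitting subgroup
is a noncyclic $\ell'$-group.
\item $\soc(P)\cong\PSL_2(7)^k$, and $D_u$ is regular and elementary abelian of
order $8^k$.
\item $\soc(P)\cong L^k$ is a regular minimal normal subgroup of $P$, with $L$
nonabelian simple and $k\ge2$. Here $D_u\cong L^k$ is regular and $D_w$ is not
regular.
\end{enumerate}
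\end{lemma}
\begin{proof}
Since $d^2$ divides $|T_u||N_u|=|X_u|$, the valency $d$ is not prime.

Suppose that $P$ is affine with socle $V$ of order $\ell^e$. For each vertex
$v$, the group $V$ normalizes a Sylow $\ell$-subgroup of $D_v$ and centralizes a
nontrivial element of it. Being regular and abelian, $V$ contains that element.
So $V\le P_v$ by \eqref{eq:Pv}. Let $J=X_u^{[1]}\cap\chi^{-1}(V)$. Then
$J\normal X_u$ and $J/T_u^{[1]}\cong V$, and $O_\ell(J)=1$ by Lemma~\ref{lem:Ol}.
Assume that $T_u^{[1]}$ is solvable. The Fitting subgroup $Q$ of $J$ is an
$\ell'$-group, so it is also the Fitting subgroup of $T_u^{[1]}$. If $Q$ were
cyclic, then $[J,X_u]\le C_J(Q)\le Q\le T$, giving $[V,P]=1$ and $e=1$. Hence
(a) holds.

Now let $S$ be a nonabelian minimal normal subgroup of $P$. By
Lemma~\ref{lem:perfect} we may assume that $S\cap P_u=1$. By \eqref{eq:Pv},
Lemma~\ref{lem:inclusion} applies to $D_u\normal X_u^{\Gamma(u)}$. Its case (b)
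gives (b) here. Otherwise $S$ is regular on $\Gamma(u)$, and $D_u\cong S$ is its
centralizer. If $D_w$ were regular too, then $T_u^{[1]}=T_{uw}=T_w^{[1]}=1$, and
the copy of $S$ in $N_u$ would centralize $T_u$, contrary to
\eqref{eq:faithful}. So $D_w$ is not regular, and Lemma~\ref{lem:inclusion}
shows that $P_w$ contains every minimal normal subgroup of $P$. A second minimal
normal subgroup of $P$ would centralize $S$ and hence lie in $P_u$, contrary to
Lemma~\ref{lem:perfect}. Thus $S=\soc(P)$ is regular. It is not simple, by the
O'Nan--Scott theorem, and (c) holds.
\end{proof}

\begin{lemma}\label{lem:alternating}
$T\cong\Alt_n$ and $R\cong\Alt_{n-1}$. Moreover $d$ divides $n$, and $G=X$.
\end{lemma}
\begin{proof}
Put $B=T_u$, with $u$ as in Lemma~\ref{lem:local}. By
Lemma~\ref{lem:selfnormal} we have to exclude rows 5 and 10--17.

If $B$ is nonsolvable, then it is almost simple with socle of index at most
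$2$, or it is $2^4{:}\Alt_5$ or $2^4{:}\Alt_7$. Its proper quotients are among
$1$, $C_2$, $\Alt_5$ and $\Alt_7$. In case (a) of Lemma~\ref{lem:local} we have
$T_u^{[1]}\ne1$, but none of these quotients has a subgroup of index $\ell^e$
with $e\ge2$. In cases (b) and (c), $D_u$ is a direct product of at least two
isomorphic simple groups, and $B$ has no such quotient.

Let $B$ be solvable. Then (a) or (b) holds, so $|B|$ is not square-free, and
$|B|\in\{12,24,144,960\}$. If $|B|=144$, then $T=\Mat_{12}$, and $X_u$ embeds in
$N_{\Aut(T)}(O_3(B))$, which has order at most $864$ \cite{Atlas}. This is
impossible, as $|X_u|=144|P|$ and $|P|\ge12$. For the other three orders (a)
fails, since it makes $|B|$ divisible by the squares of two different primes. In
case (b), $B$ has a quotient $C_2^3$, which rules out rows 16 and 17. Finally,
let $|B|=960$. As $7$ divides $|X_u:B|$, the Frattini argument gives an element
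of order $7$ in $X_u$ that normalizes, and so centralizes, a Sylow $5$-subgroup
of $B$. But $\Aut(\Omega_8^+(2))$ has no element of order $35$ \cite{Atlas}.

Hence row 1 occurs, and $d$ divides $|B|=n$. Since $d$ is a proper power,
$n\ne6$. So $\Aut(T)=\Sy_n$, and the Frattini argument gives $G=TN$.
\end{proof}

\begin{lemma}\label{lem:vt}
If $\Gamma$ is vertex-transitive, then $n=8$ and $\Gamma\cong\Sigma$.
\end{lemma}
\begin{proof}
Since $T\normal A$, the permutation groups $D_u$ and $D_w$ are isomorphic. So
case (c) of Lemma~\ref{lem:local} does not occur. Note also that
$\chi(G_{uw})=P$, because $T$ is edge-transitive.

Suppose that (a) holds, and put $V=\soc(P)$ and $K=G_u^{[1]}\cap G_w^{[1]}$. By
the Thompson--Wielandt theorem and Lemma~\ref{lem:Ol}, $K$ is an $\ell'$-group.
So its image $\chi(K)\normal P$ is trivial. Since
$[G_u^{[1]},G_w^{[1]}]\le K$, the groups $P_u$ and $P_w$ commute. Both contain
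$V=C_P(V)$, so $P_u=V$. Thus $G_u^{[1]}/K$ maps onto $V$. But this group is
isomorphic to a normal subgroup of $G_{uw}^{\Gamma(w)}$, contrary to
Lemma~\ref{lem:primepower}.

So (b) holds. Both $D_u$ and $D_w$ are regular, whence $T_{uw}=1$. Therefore
$T_u$ and $T_w$ are elementary abelian of order $n=8^k$, and $\chi$ maps
$G_{uw}$ isomorphically onto $P$. Consider the action of $G$ on the $n$ points
permuted naturally by $T$. The group $N$ is a point stabilizer, and
$G=NG_{uw}$. So $G_{uw}$ is transitive with stabilizer $N_{uw}$; that is, it
acts as the primitive group $P$. It normalizes the regular groups $T_u$ and
$T_w$, and we apply Lemma~\ref{lem:inclusion}(b) to each of them. The factor
$V_i$ centralizes $\prod_{j\ne i}L_j$, whose centralizer in $\Sym(\Delta^k)$ is
$\Sym(\Delta)$ acting on the $i$th coordinate. Hence
$\Alt_n=\langle T_u,T_w\rangle\le\Sym(\Delta)^k$, which forces $k=1$. Now $T_u$
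and $T_w$ are the two regular elementary abelian subgroups of $\Sy_8$ normalized
by $\soc(G_{uw})\cong\PSL_2(7)$. As $T$ is edge-transitive, $\Gamma\cong\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $Y$ is simple and $R<Y$, then (4) holds by
Lemmas~\ref{lem:local}--\ref{lem:vt}. Otherwise $R$ is subnormal in $A$ by
Lemma~\ref{lem:reduction}. Suppose that (1) fails, and let $R'\ne R$ be the
image of $R$ under an automorphism of $A$. Then $R'$ is a simple subnormal
subgroup of $A$, so it centralizes $R$ and lies in $G$. Hence $R'=C_G(R)$, and
this group is regular on both parts. In particular, $R$ has no conjugates in $A$
other than $R$ and $R'$.

Label the vertices $u^x$ and $w^x$, for $x\in R$, by $(x,+)$ and $(x,-)$. The
group $R'$ acts on each part by left multiplications. So there is
$\alpha\in\Aut(R)$ such that $R'$ consists of the maps
\[
(x,+)\mapsto(g^{-1}x,+),\qquad(y,-)\mapsto((g^\alpha)^{-1}y,-)\qquad(g\in R).
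\]
By Lemma~\ref{lem:basic}(2), the normal subgroup $RR'$ of $N$ is
edge-transitive. Thus the edges of $\Gamma$ are the pairs
\[
e(g,h)=\{(g^{-1}h,+),\,((g^\alpha)^{-1}h,-)\}\qquad(g,h\in R).
\]
This shows that $\Gamma=\BCay(R,S_\alpha)$ and $d=|R:C_R(\alpha)|$, so
$\alpha\ne1$. By Kazarin's theorem \cite{Ka}, an element whose conjugacy class
has prime power size generates a solvable normal closure. Applied in
$R\langle\alpha\rangle\le\Aut(R)$, it shows that $d$ is not a prime power.
Finally, the permutation
\[
(x,+)\mapsto((x^\alpha)^{-1},-),\qquad(y,-)\mapsto(y^{-1},+)
\]
sends $e(g,h)$ to $e(h,g^\alpha)$, so it belongs to $A$. It conjugates right
multiplications to left multiplications. Hence $R$ has exactly two conjugates in
$A$, and (3) holds.
\end{proof}

\section{Consequences}\label{sec:consequences}

The first corollary extends the theorem of Lu and Wang, recovered in its part
(1), to vertex-transitive graphs of prime power valency.

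\begin{corollary}\label{cor:prime}
Let $\Gamma$ be a connected bi-Cayley graph of valency $d$ over a nonabelian
simple group $R$, and put $A=\Aut(\Gamma)$. Then $R$ is characteristic in $A$ in
each of the following cases.
\begin{enumerate}[\rm (1)]
\item $d$ is prime and $N_A(R)$ is edge-transitive.
\item $d$ is a prime power, $N_A(R)$ is locally primitive, and $\Gamma$ is
vertex-transitive and not isomorphic to $\Sigma$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (1) the prime $d$ is odd, as $A$ is nonsolvable. The group $N_A(R)$ is
transitive on the $d$ orbits of $R$ on edges, and hence so is its
part-preserving subgroup, which has index at most $2$. By
Lemma~\ref{lem:normalizer}, $N_A(R)$ is locally primitive. Both assertions now
follow from Theorem~\ref{thm:main}.
\end{proof}

For $S=S^{-1}\subseteq R\setminus\{1\}$, the Cayley graph $\Cay(R,S)$ has vertex
set $R$ and edges $\{x,sx\}$ with $s\in S$. Let $\hat R$ be the group of right
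multiplications, and let $\Aut(R,S)$ be the stabilizer of $S$ in $\Aut(R)$. The
normalizer of $\hat R$ in $\Aut(\Cay(R,S))$ is $\hat R\Aut(R,S)$. The next result
answers Praeger's question for simple groups whenever $\Aut(R,S)$ is primitive
on $S$. For Cayley graphs whose connection set is closed under conjugation, see
also \cite{CLX}.

\begin{corollary}\label{cor:cayley}
Let $\Gamma_0=\Cay(R,S)$ be connected, where $R$ is nonabelian simple, and
suppose that $\Aut(R,S)$ is primitive on $S$. If $S$ is not a conjugacy class of
$R$, then $\Aut(\Gamma_0)=\hat R\Aut(R,S)$. If $S$ is a conjugacy class, then
$\hat R\Aut(R,S)$ has index $2$ in $\Aut(\Gamma_0)$, and the other coset
contains the map $x\mapsto x^{-1}$.
\end{corollary}
\begin{proof}
The graph $\Gamma=\BCay(R,S)$ is connected, because $R$ has no subgroup of index
$2$. The group $\Aut(\Gamma_0)$ embeds in $\Aut(\Gamma)$ by acting on the first
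coordinate, and $\hat R\Aut(R,S)$ is locally primitive on $\Gamma$. The
automorphism $\tau\colon(x,\pm)\mapsto(x,\mp)$ centralizes $\hat R$, and makes
$\Gamma$ vertex-transitive. Since $1\notin S$, the graph $\Gamma$ is not
complete bipartite. If case (4) of Theorem~\ref{thm:main} held, then $\tau$
would centralize $\Alt_7$ and hence $\Alt_8$, so $E_1$ and $E_2$ would be
conjugate in $\Alt_8$. They are not; see the start of
Section~\ref{sec:examples}. Thus (1) or (3) holds. So $\hat R$ has at most one
other conjugate in $\Aut(\Gamma_0)$, and any such conjugate centralizes it.

If there is another conjugate, it is the group of left multiplications. Then
$\Inn(R)\normal\Aut(R,S)$, and primitivity shows that $S$ is a single conjugacy
class. Conversely, if $S$ is a conjugacy class, then $x\mapsto x^{-1}$ is an
automorphism of $\Gamma_0$ that does not normalize $\hat R$.
\end{proof}

\section{Examples of non-normal graphs}\label{sec:examples}

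Case (2) of Theorem~\ref{thm:main} occurs for every $R$, since the holomorph of
$R$ is primitive on $R$. Case (3) occurs whenever $C_R(\alpha)$ is maximal in
$R$; for instance, $\alpha$ may be induced by a transposition on $R=\Alt_m$.

Consider next the graph $\Sigma$. The group $\Sy_8$ has $30$ regular elementary
abelian subgroups. Each has normalizer $\mathrm{AGL}_3(2)<\Alt_8$, which
contains $8$ of the $120$ conjugates of $L=\PSL_2(7)$. This confirms that $L$
normalizes exactly two of them, $E_1$ and $E_2$. They are interchanged by the
odd permutations in $\PGL_2(7)$, so they are not conjugate in $\Alt_8$, and
conjugation by such a permutation interchanges the parts of $\Sigma$. Since
$\mathrm{AGL}_3(2)$ is maximal in $\Alt_8$, we have
$\langle E_1,E_2\rangle=\Alt_8$. Also $E_1\cap E_2=1$. Thus $\Sigma$ is connected
and vertex-transitive, and its edges are the elements of $\Alt_8$. The group
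$R=\Alt_7$, acting by right multiplication, is regular on both parts, and its
orbits on edges are its eight left cosets. Left multiplication by $L$ commutes
with $R$ and permutes these cosets $2$-transitively. By
Lemma~\ref{lem:normalizer} the normalizer of $R$ is locally primitive. As $R$
is not subnormal in $\Alt_8$, the graph $\Sigma$ belongs to case (4).

We turn to semisymmetric graphs. Let $e=2m\ne6$ be a positive even integer, and
put $d=2^e$ and $V=\F_d$. Let $h$ be a primitive prime divisor of $2^e-1$, and
let $H=\langle\omega\rangle\le V^\times$ have order $h$. The map
$\sigma\colon a\mapsto\bar a=a^{2^m}$ inverts $\omega$, so
$D=\langle\omega,\sigma\rangle$ is dihedral of order $2h$. Put $P=V{:}H$ and
$L=V{:}D$, both acting on $V$. The group $P$ is primitive. Let
$\epsilon\colon L\to\F_2$ be the homomorphism with kernel $P$. The function
$Q(i)=\mathrm{Tr}_{\F_{2^m}/\F_2}(i\bar i)$ is an $H$-invariant quadratic form on
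$V$, and its polarization $\beta$ is nondegenerate.

An element $g$ of $L\wr P$ acts on $V\times V$ by
$(i,a)\mapsto(i^{\pi_g},a^{g_i})$, where $\pi_g\in P$ and $g_i\in L$. We call
$i\mapsto\epsilon(g_i)$ the \emph{sign function} of $g$. Let $W$ be the subgroup
of elements whose sign function is affine over $\F_2$. Those with constant sign
function and with $\pi_g$ a translation form a normal subgroup $W_0$, and
$W/W_0\cong P$. Let $\chi\colon W\to P$ be the quotient map. Define
\[
X_1=\{g\in W\mid g_i\in D\text{ for all }i\},\qquad
X_2=\{g\in W\mid\pi_g\in H,\ g_i\in D\text{ for all }i\ne0\},
\]
and $X_{12}=X_1\cap X_2$. Then $|X_j:X_{12}|=d$ for $j=1,2$, and
$\chi(X_{12})=P$. Also $|X_{12}|=nh$, where
\[
n=2^{e+1}h^d.
\]

Let $N_1$ be the conjugate of the group of maps
$(i,a)\mapsto(\lambda i+b,\lambda a)$, with $\lambda\in H$ and $b\in V$, by the
map $(i,a)\mapsto(i,a^{\sigma^{Q(i)}})$. The element of $N_1$ with parameters
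$(\lambda,b)$ has sign function $Q(i)+Q(\lambda i+b)=\beta(\lambda i,b)+Q(b)$.
So $N_1\le X_1$. Let $x\in N_1$ have parameters $(\omega,0)$; note that
$x_0=\omega$. The group $\langle x\rangle$ permutes the fibres $\{i\}\times V$
with $i\ne0$ semiregularly. Hence we can choose involutions $\sigma_i\in D$,
acting on these fibres, so that $x$ conjugates $\sigma_i$ to $\sigma_{\omega i}$.
For $b\in V$ define $s_b\in X_2$ by
\[
(0,a)\mapsto(0,a+b),\qquad(i,a)\mapsto(i,a^{\sigma_i^{\beta(i,b)}})\quad(i\ne0).
\]
Then $s_bs_c=s_{b+c}$ and $s_b^x=s_{\omega b}$. Put
$N_2=\{s_b\mid b\in V\}\langle x\rangle$.

For $j=1,2$, the map $\chi$ is an isomorphism from $N_j$ onto $P$. Moreover
$N_j\cap X_{12}=\langle x\rangle$ and $X_j=N_jX_{12}$. Let $\Omega$ be the set
of the $n$ right cosets of $\langle x\rangle$ in $X_{12}$. Identifying $\Omega$
with the set of right cosets of $N_j$ in $X_j$ extends the action of $X_{12}$ to
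$X_j$. The group $T_j=X_j\cap W_0$ is regular on $\Omega$. Let
$F\le\Sym(\Omega)$ be generated by the images of $X_1$ and $X_2$.

\begin{lemma}\label{lem:big}
$F$ is $\Alt_n$ or $\Sy_n$.
\end{lemma}
\begin{proof}
We first show that $F$ is primitive. A block of size greater than one
containing the point $\langle x\rangle$ corresponds to a subgroup $J$ with
$\langle x\rangle<J\le X_{12}$ such that $N_1J$ and $N_2J$ are subgroups. Put
$J_0=\{g\in J\mid\pi_g=1\}$, so that $J=J_0\langle x\rangle$ and $J_0\ne1$. Since
$N_1$ acts faithfully on the set of fibres, $J_0$ is the kernel of $N_1J$ on
that set. So $N_1$ normalizes $J_0$. The projection of $J_0$ to the coordinate
$0$ is therefore a nontrivial subgroup of $D$ normalized by $\omega$, and it
contains $H$. Taking a square, we find $g\in J_0\cap H^V$ with
$g_0=\lambda\ne1$.

Given $b\in V$, choose $c$ with $(1+\lambda)c=b$. The element $s_b[s_c,g]$ has
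trivial coordinate at $0$ and sign function $\beta(\cdot,b)$. It lies in
$N_2J\cap X_{12}=J$, and hence in $J_0$. Thus all linear functions are sign
functions of elements of $J_0$. By invariance under $N_1$, so are all affine
functions. Now $J_0$ acts on the $d$ factors of $H^V$ by distinct characters,
and $N_1$ permutes the factors transitively. So $J_0N_1$ is irreducible on
$H^V$, and $H^V\le J_0$. It follows that $J=X_{12}$, as required.

Since $e+1$ is coprime to $d$, the degree $n$ is not a proper power. It has
exactly two prime divisors, so it is not the order of a simple group. By the
O'Nan--Scott theorem, $F$ is almost simple. The group $H^V$ is a minimal normal
subgroup of $X_1$, and is elementary abelian of odd order and rank $d\ge4$. It
cannot embed in $\Out(\soc(F))$, so it lies in $\soc(F)$.

We apply \cite[Theorem~3]{BL} to the exact factorization of $F$ by the solvable
group $T_1$ and a point stabilizer, which is maximal. In case (ii) of that
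theorem $T_1$ would be regular on the $2$-subsets of a set, but $|T_1|$ is even.
In cases (iii) and (iv) the Sylow $h$-subgroups of $T_1\cap\soc(F)$ would be
metacyclic. If (iii) held with the factors interchanged, then
$\soc(F)=\PSL_2(q)$ with $q\ge h^d$, and $n\ge q(q-1)/2$, which is false. Case
(v) does not occur either: we have $n=648$ or $n\ge2^55^{16}$, and no solvable
factor in \cite[Table~4]{BL} has such an order. So case (i) holds, which is the
assertion of the lemma.
\end{proof}

\begin{theorem}\label{thm:family}
For $e$, $h$ and $n$ as above, there is a semisymmetric bi-Cayley graph of
valency $2^e$ over $\Alt_{n-1}$ that belongs to case {\rm(4)} of
Theorem~\ref{thm:main}. For $e=2$ it is a tetravalent graph over $\Alt_{647}$.
\end{theorem}
\begin{proof}
Embed $X_1$ and $X_2$ in $F\times P$ by $g\mapsto(g^\Omega,\chi(g))$, and let
$X$ be the group they generate. The subgroup $T=\langle T_1,T_2\rangle\le F\times1$
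is normal in $X$, and $X=TX_{12}$. The regular groups $T_j$ have noncyclic Sylow
$2$-subgroups, so they consist of even permutations. By Lemma~\ref{lem:big},
$T=\Alt_n$. As $X_{12}$ is maximal in $X_1$ and $X$ is nonsolvable, the
intersection of $X_1$ and $X_2$ in $X$ is still $X_{12}$.

Let $\Gamma$ be the graph on the right cosets of $X_1$ and of $X_2$ in $X$, two
distinct cosets being adjacent when they meet. It is connected of valency $d$.
The kernel of $X$ on $\Gamma$ lies in $X_{12}$ and is solvable, so it is trivial
on $\Omega$. It is thus a normal subgroup of $N_1$ inside $\langle x\rangle$, and
so is trivial. Let $R\cong\Alt_{n-1}$ be the stabilizer in $T$ of the point
$\langle x\rangle\in\Omega$. Since $T\cap X_j=T_j$ is regular on $\Omega$, the
group $R$ is regular on both parts of $\Gamma$. Each $N_j$ normalizes $R$ and
acts on the neighbours of the vertex $X_j$ as the primitive group $P$. Hence
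Theorem~\ref{thm:main} applies. The group $R$ is not subnormal in $T$, and
$\Gamma$ is not complete bipartite, so (4) holds. As $n\ne8$, the graph is not
vertex-transitive.
\end{proof}

We finish by determining the valencies in which edge-transitivity of the
normalizer is enough.

\begin{theorem}\label{thm:composite}
Let $d\ge3$. Then all connected normal edge-transitive bi-Cayley graphs of
valency $d$ over nonabelian simple groups are normal if and only if $d$ is
prime.
\end{theorem}
\begin{proof}
For prime $d$ this is the theorem of Lu and Wang, reproved in
Corollary~\ref{cor:prime}. For $d=4$, Theorem~\ref{thm:family} gives a
non-normal graph. So let $d=ab$ with $a\ge2$ and $b\ge3$. Take a prime
$p\equiv1\pmod{2ab}$ and elements $\lambda,\mu\in\F_p^\times$ of orders $2a$ and
$2b$. If $a\ne b$, put $\varepsilon=1$; if $a=b$, take $\mu=\lambda$ and put
$\varepsilon=-1$. Let
\[
x=\begin{pmatrix}\lambda&1\\0&\lambda^{-1}\end{pmatrix},\qquad
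y=\begin{pmatrix}\mu&0\\c&\mu^{-1}\end{pmatrix},
\]
where $c$ is chosen so that $xy$ has trace $2\varepsilon$. The matrix $xy$ is
not scalar, so its image in $R=\PSL_2(p)$ has order $p$. Since
$\varepsilon\ne\lambda^{\pm1}\mu^{\pm1}$, the matrices $x$ and $y$ have no common
eigenvector. Their images therefore generate a subgroup with two distinct Sylow
$p$-subgroups, which must be $R$. Let $H$ and $K$ be the cyclic groups generated
by these images. They have orders $a$ and $b$, and $H\cap K\le Z(R)=1$.

The graph $\Gamma=\BCay(R,HK)$ is connected of valency $d$. It admits left
multiplication by $H$ on $R\times\{-\}$, and left multiplication by $K$ on
$R\times\{+\}$, each fixing the other part pointwise. These maps centralize
$\hat R$, and together with $\hat R$ they generate an edge-transitive group. For
$1\ne z\in H$, the vertices $(1,-)$ and $(z,-)$ have the same neighbours. The
transposition of these two vertices is an automorphism of $\Gamma$ that does not
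normalize $\hat R$.
\end{proof}

\end{document}
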